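# Approximate and exact correctors for stationary ergodic Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a stationary ergodic Hamilton–Jacobi equation, possibly nonconvex and viscous, has approximate correctors with uniformly small error if and only if its discounted cell problem converges almost surely. In particular, convex Hamiltonians have approximate correctors in every dimension. For convex first-order equations we also study exact correctors with stationary gradient on the given probability space. In the plane we characterize their existence at every slope, with at most two exceptions. In every dimension we extend the Aubry-set criterion of Davini and Siconolfi from interior points of the effective sublevel set to its facets, and show that it fails for faces of the next lower dimension.

## 1. Setting, previous work and results

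Let $(\tau_x)_{x\in\mathbb R^N}$ be a jointly measurable, measure-preserving, ergodic action on a probability space $(\Omega,\mathcal F,\mathbb P)$. A random function $v$ is *stationary* if $v(\cdot+z,\omega)=v(\cdot,\tau_z\omega)$ a.s. for each $z$. We usually suppress $\omega$. Lipschitz constants of random functions are deterministic, and equations are understood in the viscosity sense.

A *cocycle* is a Lipschitz random function with stationary increments. Its *slope* is $\mathbb E[Dv]$. A cocycle of slope $Q$ equals $Q\cdot x+o(|x|)$ a.s., and a stationary Lipschitz function has slope zero [DS2, Theorems 3.8 and 3.10].

Fix $P\in\mathbb R^N$ and put
$$F[v]=-\operatorname{tr}\big(A(x,\omega)D^2v\big)+H(x,P+Dv,\omega).$$
The coefficients are measurable in $\omega$ and continuous in the other variables. They satisfy the stationarity identity for all $z$ and $\omega$. We assume one of the following, uniformly in $(x,\omega)$.

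* **(I)** $A=0$, and $H\to+\infty$ as $|p|\to\infty$. On bounded sets of $p$, $H$ is bounded and uniformly continuous in $p$.
* **(II)** $A=\Sigma\Sigma^T$ with $\Sigma$ bounded and Lipschitz. For some $m>1$ and $C\ge1$,
$$C^{-1}|p|^m-C\le H\le C(1+|p|)^m,\quad |D_xH|\le C(1+|p|)^m,\quad |D_pH|\le C(1+|p|)^{m-1},$$
where $H$ is locally Lipschitz.

The *convex setting* is the special case of (I) considered in [DS2, DS3]. There $H$ is convex in $p$ and lies between two superlinear functions of $|p|$, the set of minimizers of $H(x,\cdot,\omega)$ has empty interior, and $L^2(\Omega)$ is separable. In this setting $\overline H$ denotes the effective Hamiltonian, and
$$Z_P=\{Q:\overline H(Q)\le \overline H(P)\}.$$
We write $\mathcal A_f$ for the classical Aubry set and $\mathcal A_P$ for the random Aubry set at slope $P$; see Section 3.

A *corrector* at $P$ and level $c$ is a cocycle $v$ of slope zero with $F[v]=c$ a.s. *Approximate correctors* exist at level $c$ if, for every $\delta>0$, some cocycle of slope zero satisfies
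$$c-\delta\le F[v]\le c+\delta\qquad\text{in all of }\mathbb R^N,\ \text{a.s.}\tag{1}$$

Let $u_\rho$, $0<\rho\le1$, be the bounded Lipschitz solution of $\rho u_\rho+F[u_\rho]=0$. These functions are sometimes also called approximate correctors. They do not satisfy (1) in general, because $\rho u_\rho$ need not converge uniformly on $\mathbb R^N$. By ergodicity,
$$\overline H_-(P)=\liminf_{\rho\to0}\big(-\rho u_\rho(0)\big),\qquad \overline H_+(P)=\limsup_{\rho\to0}\big(-\rho u_\rho(0)\big)$$
are a.s. constant.

### Previous work

**Approximate correctors.** Ishii [I] constructed them for almost periodic Hamiltonians. For general stationary ergodic media, Davini and Siconolfi constructed them for quasiconvex $H$ when $N=1$ [DS1]. In the convex setting they did so for all $N$ when $\overline H(P)=\sup_x\min_pH$ [DS2, Theorem 6.6(i) and Proposition 6.7]. They asked in [DS2] whether approximate correctors exist whenever $\overline H(P)=\min\overline H$, and in [DS3, Question (4)] whether they always exist. I know of no subsequent answer. Without convexity, homogenization itself can fail [Z, J].

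**Exact correctors.** They need not exist [LS]. In the convex setting they exist if $\mathcal A_P\ne\emptyset$ [DS3, DS4]. The converse was proved in [DS2, Theorem 6.6(ii)] when $P\in\operatorname{int}Z_P$, in which case $\mathcal A_P=\mathcal A_f$. Questions (1) and (1′) of [DS3] ask whether the converse always holds.

Cardaliaguet and Souganidis [CS], building on Damron and Hanson [DH], obtained sublinear solutions when $P$ is an extreme point of $Z_P$. Their construction enlarges the probability space. They leave open whether the solution can have stationary increments on the original space, and do not expect this in general.

For planar lattice models, existence on the original space and uniqueness were proved in [AH, JRS] under independence or finite-energy-type hypotheses. We make no such hypothesis.

### New results

**Theorem A.** *Assume (I) or (II).*

1. *Let $a<\overline H_-(P)$ and $b>\overline H_+(P)$. There is $K\geq1$ with the following property. If $g:\mathbb R\to[a,b]$ is nonincreasing, $g(-\infty)=b$, $g(+\infty)=a$ and $\operatorname{Lip}g\le 1/(2K)$, then*
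$$F[v]=g(v)\quad\text{in }\mathbb R^N\tag{2}$$
*has a stationary $K$-Lipschitz solution. In particular, $a\le F[v]\le b$.*
2. *If a cocycle of slope zero satisfies $F[v]\le b$, then $b\ge\overline H_+(P)$. If it satisfies $F[v]\ge a$, then $a\le\overline H_-(P)$.*
3. *In the convex setting, $\overline H_\pm=\overline H$. Hence stationary approximate correctors exist for every $N$ and every $P$.*

Thus the infimum of the errors $\delta$ attainable in (1), over all levels $c$, is exactly $(\overline H_+(P)-\overline H_-(P))/2$. Approximate correctors exist at level $c$ if and only if $-\rho u_\rho(0)\to c$ a.s. This applies, for example, to the level-set convex equations of [AS] and the convex viscous equations of [AT1] that satisfy (I) or (II).

When this convergence holds, the stationary potential $f=c-g(v)$ can be made arbitrarily small in $W^{1,\infty}$, and $v$ is an exact stationary corrector for $H+f$.

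The remaining results concern the convex setting.

**Theorem B.** *Let $N\ge2$, and suppose that $Z_P$ contains an $(N-1)$-dimensional disc centered at $P$. Then a corrector at $P$ exists if and only if $\mathcal A_P\neq\emptyset$ a.s.*

**Theorem C.** *Let $N=2$. Suppose that $Z_P$ has nonempty interior and that $P$ is an extreme point of $Z_P$. Then a corrector at $P$ exists on $\Omega$. It is unique up to an additive random constant if $\overline H(P)>\min\overline H$ or $\mathcal A_f=\emptyset$ a.s.*

**Corollary D.** *Let $N=2$. For all $P\in\mathbb R^2$, with at most two exceptions,*
$$\text{a corrector at }P\text{ exists}\iff P\text{ is extreme in }Z_P\ \text{ or }\ \mathcal A_P\ne\emptyset\text{ a.s.}$$

Indeed, Theorem B covers every non-extreme point. Theorem C covers every extreme point unless $Z_P$ is a point or a segment. In that case $Z_P$ is the minimum set of $\overline H$, and it has at most two extreme points.

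**Theorem E.** *For every $N\ge2$ there are a Hamiltonian $|p|^2-V(x,\omega)$, with $V$ bounded and Lipschitz, and a slope $P$ such that:*

* *a corrector at $P$ exists;*
* *$P\cdot x$ is an everywhere strict critical subsolution, and $\mathcal A_P=\emptyset$;*
* *$Z_P$ contains an $(N-2)$-dimensional disc centered at $P$.*

So the dimension in Theorem B is optimal, and Corollary D does not extend to $N\ge3$. Theorem A answers Question (4) of [DS3] affirmatively, and Theorem E answers Questions (1) and (1′) negatively. We do not decide existence at the exceptional planar slopes, or at extreme points when $N\ge3$.

## 2. Proof of Theorem A

### 2.1. Standard viscosity facts

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We use three facts, with constants independent of $\omega$.

**(V1)** For each $K$ there is a modulus $m_K$ with the following property. Suppose $u,v$ are $K$-Lipschitz, and $F[u]\le f$, $F[v]\ge h$ near $\bar x$, with $f,h$ continuous. If $0<\varepsilon\le1$ and $u-v-\varepsilon\langle\cdot-x_0\rangle$ has a local maximum at $\bar x$, then
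$$h(\bar x)\le f(\bar x)+m_K(\varepsilon).$$
This is the usual doubling of variables [CIL]. The Lipschitz bound keeps the test gradients bounded, so local continuity of $H$ in $x$ suffices.

**(V2)** For $0<\rho\le1$ and bounded Lipschitz $f$, the equation $\rho u+F[u]=f$ has a unique bounded Lipschitz solution $R_\rho f$. Comparison holds for bounded Lipschitz sub- and supersolutions. In particular, $R_\rho$ preserves order and
$$\rho\|R_\rho f-R_\rho h\|_\infty\le\|f-h\|_\infty.$$

**(V3)** For every $M$ there is $K(M)\ge1$, independent of $\rho$, such that $u=R_\rho f$ is $K(M)$-Lipschitz whenever $\operatorname{Lip}f\le1$ and $\|f-\rho u\|_\infty\le M$.

Comparison follows from (V1). In case (I), existence and (V3) follow from Perron's method and coercivity.

In case (II), we use the interior Lipschitz estimate [AT2, Theorem 3.1], which does not require convexity. Its constant depends only on the structure constants and a local bound for $\rho|u|$. To obtain (V3), apply it to $u-u(x_0)$ on $|x-x_0|<2$. On that ball,
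$$|f-\rho u(x_0)|\le M+2,\qquad \rho|u-u(x_0)|\le2M+2.$$
For existence, interpolate $H$ to $|p|^m$ for very large $|p|$ and use Perron's method. The same estimate then removes the modification.

By uniqueness and stability, $R_\rho f$ depends continuously on $\rho$, the coefficients and $f$, for locally uniform convergence with uniform bounds. Hence $R_\rho$ preserves measurability and stationarity.

Fix
$$M=1+|a|+|b|+\sup_{x,\omega}|H(x,P,\omega)|,\qquad K=K(3M).$$
Then $|\rho u_\rho|\le M$ and $\operatorname{Lip}u_\rho\le K$.

### 2.2. An a priori bound

The first lemma is standard; compare [AS].

**Lemma 1.** *Almost surely, for all $R,\eta>0$ and all sufficiently small $\rho$,*
$$\overline H_-(P)-\eta\le-\rho u_\rho(x)\le\overline H_+(P)+\eta\qquad\text{for }|x|\le R/\rho.$$

*Proof.* Given $\varepsilon>0$, choose $\rho_0$ so that
$$E=\{\overline H_-(P)-\varepsilon\le-\rho u_\rho(0)\le\overline H_+(P)+\varepsilon\ \text{ for all }\rho\le\rho_0\}$$
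has positive probability. Cover $\{|x|\le R\}$ by finitely many balls of diameter $\varepsilon$. By the ergodic theorem, for small $\rho$ the dilation of each ball by $1/\rho$ contains a point $z$ with $\tau_z\omega\in E$.

Stationarity and the Lipschitz bound give the assertion with $\eta=(K+1)\varepsilon$. Now take countably many $R$ and $\varepsilon$. ∎

**Lemma 2.** *Fix $\omega$ as in Lemma 1. Let $s_0>0$, $a'<\overline H_-(P)$ and $b'>\overline H_+(P)$. There is $C(\omega)<\infty$ such that every bounded $K$-Lipschitz function $v$ with*
$$F[v]\ge b'\ \text{ in }\{v<-s_0\},\qquad F[v]\le a'\ \text{ in }\{v>s_0\}$$
*satisfies $|v(0)|\le C(\omega)$. The constant does not depend on $\|v\|_\infty$.*

*Proof.* Suppose $v(0)<0$. Choose $\varepsilon\in(0,1]$ with $b'-m_K(\varepsilon)>\overline H_+(P)$. Let $x_0$ minimize $v(x)+\varepsilon|x|/4$, and put $T=-v(x_0)$. Then
$$T\ge -v(0)+\tfrac\varepsilon4|x_0|,\qquad v(x)\ge v(x_0)-\tfrac\varepsilon4|x-x_0|.\tag{3}$$
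It suffices to bound $T$. Set
$$r=\frac T{2K},\qquad \rho=\frac{8M}{\varepsilon r}.$$
We may assume that $T>2s_0$, $r>2$ and $\rho\le1$. On $|x-x_0|\le r$ we have $v\le-T/2<-s_0$, and hence $F[v]\ge b'$.

Let $\Psi=u_\rho-v-\varepsilon\langle\cdot-x_0\rangle$. For $|x-x_0|=r$, (3) gives
$$\Psi(x)-\Psi(x_0)\le\frac{2M}\rho+\frac{\varepsilon r}4-\varepsilon(r-1)=\varepsilon\Big(1-\frac r2\Big)<0.$$
Thus $\Psi$ has a local maximum at some $\bar x$ with $|\bar x-x_0|<r$. By (V1),
$$-\rho u_\rho(\bar x)\ge b'-m_K(\varepsilon)>\overline H_+(P).$$
On the other hand,
$$|\bar x|\le \frac{4T}\varepsilon+r=\frac R\rho,\qquad R=\frac{8M}{\varepsilon}\Big(\frac{8K}\varepsilon+1\Big).$$
Since $R$ is independent of $v$, Lemma 1 bounds $\rho$ from below, and hence $T$ from above.

If $v(0)>0$, maximize $v-\varepsilon|x|/4$ instead, and argue in the same way with $v-u_\rho-\varepsilon\langle\cdot-x_0\rangle$ and $a'$. ∎

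### 2.3. Part 1

In this subsection $\rho=1/K$. For $0<\lambda,\mu\le\rho/2$, set
$$G(s)=g(s)-\lambda s^++\mu s^-,\qquad \mathcal Tv=R_\rho\big(\rho v+G(v)\big),$$
where $s^\pm=\max(\pm s,0)$. The derivative of $\rho s+G(s)$ lies a.e. in $[0,\rho-\min(\lambda,\mu)]$. Hence $\mathcal T$ preserves order and is a strict contraction in the supremum norm.

Let $v_0=0$ and $v_{n+1}=\mathcal Tv_n$. Comparison with constants gives
$$-M/\mu\le v_n\le M/\lambda,\qquad \rho\|v_1\|_\infty\le M.$$
Consequently $|G(v_n)|\le2M$ and $\rho\|v_{n+1}-v_n\|_\infty\le M$. So $f_n=\rho v_n+G(v_n)$ satisfies
$$\|f_n-\rho v_{n+1}\|_\infty\le3M.$$
If $\operatorname{Lip}v_n\le K$, then $\operatorname{Lip}f_n\le\rho K=1$, and (V3) gives $\operatorname{Lip}v_{n+1}\le K$.

Therefore $v_n$ converges uniformly to a bounded, stationary, $K$-Lipschitz solution $v_{\lambda,\mu}$ of $F[v]=G(v)$. Since $\mathcal T$ preserves order, $v_{\lambda,\mu}$ is nonincreasing in $\lambda$ and nondecreasing in $\mu$.

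Choose $a<a'<\overline H_-(P)$ and $\overline H_+(P)<b'<b$. There is $s_0$, independent of $\lambda$ and $\mu$, such that $G\ge b'$ on $(-\infty,-s_0)$ and $G\le a'$ on $(s_0,\infty)$. By Lemma 2, the invariant event
$$\Big\{\sup_{\lambda,\mu}|v_{\lambda,\mu}(0)|<\infty\Big\}$$
has probability one. On this event define
$$v=\lim_{\mu\downarrow0}\lim_{\lambda\downarrow0}v_{\lambda,\mu},$$
and set $v=0$ elsewhere. Both limits are monotone and locally uniform. Thus $v$ is measurable, stationary and $K$-Lipschitz. It solves (2) by stability. ∎

### 2.4. Part 2

Let $v$ be Lipschitz and sublinear, with $F[v]\le b$. Enlarge $K$ if necessary. The function $v-u_\rho-\varepsilon\langle\cdot\rangle$ attains its maximum at some $\bar x$. By (V1),
$$-\rho u_\rho(\bar x)\le b+m_K(\varepsilon).$$
Maximality also gives $u_\rho(0)\ge u_\rho(\bar x)-C_\varepsilon$, where
$$C_\varepsilon=\sup_x\big(v(x)-v(0)-\varepsilon\langle x\rangle+\varepsilon\big)<\infty.$$
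Letting $\rho\to0$ and then $\varepsilon\to0$ gives $\overline H_+(P)\le b$. The other assertion is symmetric. ∎

### 2.5. Part 3

This is a form of the known convex homogenization theorem. We derive it from [DS2] because we assume no uniform continuity in $x$.

Replace $H$ by $H(x,P+\cdot)$, so that $P=0$, and put $c=\overline H(0)$. By [DS2, Theorems 4.3 and 6.5], a cocycle $w$ of slope zero satisfies $H(x,Dw)\le c$. Part 2 gives $\overline H_+(0)\le c$.

Let $L$ be the Lagrangian of $H$. The Hamiltonian $H(x,-p)$ also has stationary critical value $c$, so its effective Lagrangian has minimum $-c$. Apply the a.s. convergence of rescaled minimal actions [DS2, Proposition 5.2] at a minimizing velocity, and reverse time. Almost surely we obtain curves $\gamma=\gamma_T:[-T,0]\to\mathbb R^N$ with
$$\gamma(0)=0,\qquad\int_{-T}^0\big(L(\gamma,\dot\gamma)+c\big)\,dt=o(T).$$
Since $L(x,q)\ge|q|-C$, we have $\sup|\gamma|=O(T)$, and so $\sup|w\circ\gamma|=o(T)$.

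For a Lipschitz subsolution of $H(x,Du)\le f(x)$, with $f$ continuous, mollification and Fenchel's inequality give $(u\circ\gamma)'\le L(\gamma,\dot\gamma)+f(\gamma)$ a.e. Therefore
$$e:=L(\gamma,\dot\gamma)+c-(w\circ\gamma)'\ge0,\qquad \int_{-T}^0e\,dt=o(T).$$
For the same reason, $z=(u_\rho-w)\circ\gamma+c/\rho$ satisfies
$$z'+\rho z\le e-\rho\,w\circ\gamma.$$
Take $T=\Lambda/\rho$, with $\Lambda$ fixed. Integrating gives $z(0)\le \exp(-\Lambda)z(-T)+o(1/\rho)$. Thus
$$\limsup_{\rho\to0}\big(\rho u_\rho(0)+c\big)\le C\exp(-\Lambda).$$
Letting $\Lambda\to\infty$ gives $\overline H_-(0)\ge c$. ∎

## 3. Metric facts

From now on we work in the convex setting, with $c=\overline H(P)$ and $Z=Z_P$. We identify a corrector $v$ with $B=P\cdot x+v$, a cocycle of slope $P$ solving
$$H(x,DB,\omega)=c.\tag{4}$$
Solutions and subsolutions refer to (4). Let
$$\sigma(x,q)=\max\{p\cdot q:H(x,p)\le c\},\qquad S(x,y)=\inf_\gamma\int_0^1\sigma(\gamma,\dot\gamma)\,dt,$$
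where the infimum is over Lipschitz curves from $x$ to $y$.

The classical Aubry set $\mathcal A_f$ consists of the base points of loops of Euclidean length at least one and arbitrarily small $\sigma$-length, at the level $\min\overline H$.

The random Aubry set $\mathcal A_P$ is the largest a.s. nonempty stationary closed random set $\mathcal C$ such that
$$x\longmapsto\inf_{y\in \mathcal C}\{u(y)+S(y,x)\}\tag{5}$$
is a corrector for every cocycle subsolution $u$ of slope $P$. It is empty if there is no such set. In particular, $\mathcal A_P\ne\emptyset$ implies that a corrector exists.

We use the following published facts, which hold almost surely.

**(M1)** Every subsolution satisfies $u(y)-u(x)\le S(x,y)$. The slopes of cocycle subsolutions are exactly the points of the compact convex set $Z$. Moreover,
$$S(0,tq)/t\longrightarrow\max_{Q\in Z}Q\cdot q\qquad(t\to\infty).$$
See [DS2, Proposition 4.5 and Theorems 4.3, 5.1, 5.3, 6.5].

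**(M2)** Assume that
$$c>\min\overline H\quad\text{or}\quad\mathcal A_f=\emptyset.\tag{6}$$
If $B$ is a solution, $U$ is bounded and open, and $x\in U$, then some $z\in\partial U$ satisfies $B(x)=B(z)+S(z,x)$. This is the representation formula for the Dirichlet problem; see [DS2, Theorem 4.6] and [DS3, Section 3]. Hence
$$(B-u)(z)\le(B-u)(x)\quad\text{for all subsolutions }u\text{ simultaneously}.\tag{7}$$

**(M3)** If $c=\min\overline H$, then $\mathcal A_f\subset\mathcal A_P$. If $\mathcal A_P=\emptyset$, then (6) holds and some cocycle subsolution $u$ of slope $P$ is *weakly strict*:
$$u(y)-u(x)<S(x,y)\qquad\text{for all }x\ne y.$$
See [DS3] and [DS4, Section 3.1]. For a weakly strict subsolution, the inequality (7) is strict.

## 4. Proof of Theorem B

Suppose that $B$ is a corrector and $\mathcal A_P=\emptyset$. We derive a contradiction.

**Step 1: functions without local minima.** Choose coordinates $x=(x',x_N)$ so that the disc is parallel to $\{x_N=0\}$. Let $Q_1,\dots,Q_N\in\mathbb R^{N-1}$ be the vertices of a nondegenerate simplex with barycenter zero, small enough that $P+2(Q_j,0)\in Z$.

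Average the subsolution in (M3) with a cocycle subsolution of slope $P+2(Q_j,0)$. This gives a weakly strict cocycle subsolution $u_j$ of slope $P+(Q_j,0)$. Normalize all cocycles to vanish at the origin.

By affine independence, the equations
$$B-u_j=W-Q_j\cdot\psi,\qquad j=1,\dots,N,$$
determine a real cocycle $W$ and an $\mathbb R^{N-1}$-valued cocycle $\psi$. They satisfy
$$W(x)=o(|x|),\qquad\psi(x)=x'+o(|x|).$$

Put $\ell(y)=\max_jQ_j\cdot y$. Then $\ell(y)\ge\kappa|y|$ for some $\kappa>0$. For $y\in\mathbb R^{N-1}$ define
$$G_y(x)=\max_j\big(B(x)-u_j(x)+Q_j\cdot y\big)=W(x)+\ell(y-\psi(x)).$$
The strict form of (7), applied on small balls, shows that $G_y$ has no local minimum. Also, for every $\eta\in(0,\kappa)$,
$$|G_y(x)-\ell(y-x')|\le\eta|x|+C_\eta(\omega)\qquad\text{for all }x,y.\tag{8}$$

**Step 2: an upper bound.** By (8), $G_y$ is coercive on every slab $\{|x_N-k|\le1\}$. For $k\in\mathbb Z$ set
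$$h_k(y)=\min_{x_N=k}G_y(x),\qquad \Delta_k(y)=h_k(y)-\min\{h_{k-1}(y),h_{k+1}(y)\}.$$
The minimum over a slab is attained, and only on its boundary. Thus $\Delta_k(y)>0$ for all $k$ and $y$.

In particular, $h_k(y)\le h_{k-1}(y)$ implies $h_{k+1}(y)<h_k(y)$. So on each finite interval of indices, $h_k(y)$ first increases and then decreases, either part possibly being absent. Its total variation there is at most $4\max|h_k(y)|$. For integers $R$ it follows that
$$\sum_{|k|\le R}\Delta_k(y)\le8\max_{|k|\le R+1}|h_k(y)|.$$
From (8), $|h_k(y)|\le\eta(|y|+|k|)+C_\eta$. Since $\eta$ is arbitrary,
$$\sum_{|k|\le R}\int_{|y|\le2R}\Delta_k(y)\,dy=o(R^N)\qquad\text{a.s.}\tag{9}$$

**Step 3: a lower bound.** For $x_N\in\mathbb Z$ and $i\in\{-1,0,1\}$,
$$h_{x_N+i}(\psi(x))-W(x)=\min_{z_N=i}\big\{W(x+z)-W(x)+\ell(\psi(x)-\psi(x+z))\big\}.$$
The right side involves only increments based at $x$. Hence $\Delta_{x_N}(\psi(x))$ is a stationary function of $x\in\mathbb R^{N-1}\times\mathbb Z$.

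Call $x\in L\mathbb Z^{N-1}\times\mathbb Z$ *good* if

* $\Delta_{x_N}(\psi(x))\ge\varepsilon$, and
* $|\psi(x+z)-\psi(x)|\ge2$ whenever $z_N=0$ and $|z|\ge L$.

All lattice points have the same probability of being good. For small $\varepsilon>0$ and large $L$, it is at least $1/2$.

The functions $\Delta_k$ have a common deterministic Lipschitz constant. So there is a deterministic $r\in(0,1)$ such that, for each good $x$, we have $\Delta_{x_N}\ge\varepsilon/2$ on the ball of radius $r$ about $\psi(x)$. For distinct good points at the same height these balls are disjoint.

Let $n_R$ count the good points with $|x|\le R/(1+\operatorname{Lip}\psi)$. Each contributes a fixed positive amount to the left side of (9). Thus $n_R/R^N\to0$ a.s., and bounded convergence gives $\mathbb En_R=o(R^N)$. This contradicts the fact that each lattice point is good with probability at least $1/2$. ∎

## 5. Proof of Theorem C

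If (6) fails, existence follows from (M3). We therefore assume (6).

An *extension* of $\Omega$ is a probability space with a measure-preserving $\mathbb R^2$-action and an equivariant measure-preserving map to $\Omega$. It need not be ergodic. We first prove uniqueness on every extension.

**Proposition 3.** *Assume the hypotheses of Theorem C and (6). Let $B_1,B_2$ be cocycles on an extension of $\Omega$. Suppose that both solve (4) and equal $P\cdot x+o(|x|)$ a.s. Then $\Theta=B_1-B_2$ is a.s. constant in $x$.*

Extremality will give long curves along which $\Theta$ has small variation. A planar crossing count, in the spirit of lap-number arguments for scalar conservation laws, then forces $\Theta$ to be constant.

*Proof.* **Step 1: curves of small variation.** For $n\ge|x-y|$, let $d_n(x,y)$ be the minimum of $\operatorname{Var}(\Theta\circ\gamma)$ over $n$-Lipschitz curves $\gamma:[0,1]\to\mathbb R^2$ from $x$ to $y$.

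These curves form a compact set, and variation is jointly lower semicontinuous in $(\Theta,\gamma)$. So the minimum exists and is a lower semicontinuous function of $\Theta$. In particular it is measurable. Also $d_n(x,y)\le\operatorname{Lip}(\Theta)|x-y|$.

The decreasing limit $d=\lim_nd_n$ is a stationary pseudometric. Thus $q\mapsto\mathbb E\,d(0,q)$ is even, subadditive and Lipschitz, and
$$\mu(q)=\lim_{t\to\infty}t^{-1}\mathbb E\,d(0,tq)$$
is a seminorm.

Put $\widehat B=(B_1+B_2)/2$. By (M1),
$$S(x,y)\ge\max_i\big(B_i(y)-B_i(x)\big)=\widehat B(y)-\widehat B(x)+\tfrac12|\Theta(y)-\Theta(x)|.$$
Sum this over a partition of a curve, take the supremum over partitions, and then take the infimum over curves. We obtain
$$S(x,y)\ge\widehat B(y)-\widehat B(x)+\tfrac12d(x,y).$$
Taking expectations and rescaling gives
$$\max_{Q\in Z}Q\cdot q\ge P\cdot q+\tfrac12\mu(q)\qquad\text{for all }q.$$
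If $\mu\not\equiv0$, there is $\zeta\ne0$ with $|\zeta\cdot q|\le\mu(q)/2$ for all $q$. Then $P\pm\zeta\in Z$, contradicting extremality. Hence
$$\mu\equiv0.\tag{10}$$

**Step 2: sets that escape downward.** Choose $Q_0\in\operatorname{int}Z$. Rotate coordinates so that $P-Q_0=\beta e_2$ with $\beta>0$. For small $\kappa>0$ there are cocycle subsolutions $u_\pm$ of slopes $Q_0\pm\kappa e_1$. They satisfy
$$\max_\pm(B_i-u_\pm)(z)=\beta z_2+\kappa|z_1|+o(|z|).\tag{11}$$

We claim that $\Theta$ is a.s. constant on the horizontal axis, which we identify with $\mathbb R$. Suppose not. Then there are deterministic points $x^*,y^*$ on the axis and $\delta>0$ such that
$$\mathbb P\big(\Theta(y^*)\ge \Theta(x^*)+3\delta\big)>0.$$
For $i=1,2$ define the open set
$$O_i(x)=\big\{z:(B_i-u)(z)<(B_i-u)(x)+\delta\ \text{ for }u=B_{3-i},\,u_+,\,u_-\big\}.$$

By (11), $O_i(x)\cap\{z_2\ge0\}$ is bounded. On the other hand, the component of $O_i(x)$ containing $x$ is unbounded. Otherwise (7) would give a boundary point of that component belonging to $O_i(x)$, which is impossible.

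For $L>0$ and $k\in\mathbb Z$, put
$$I_k=((2k-1)L,(2k+1)L),\qquad x_k=x^*+2kLe_1,\qquad y_k=y^*+2kLe_1.$$
Call $k$ *good* if $\Theta(y_k)\ge \Theta(x_k)+3\delta$ and both $O_1(x_k)$ and $O_2(y_k)$ meet the axis only in $I_k$. For a sufficiently large fixed $L$, every $k$ is good with the same probability $p_0>0$. For good $k$,
$$\Theta<\Theta(x_k)+\delta\ \text{ on }O_1(x_k),\qquad \Theta>\Theta(x_k)+2\delta\ \text{ on }O_2(y_k).\tag{12}$$

**Step 3: counting crossings.** Let $\gamma$ be a Lipschitz curve from $(0,0)$ to $(R,0)$ that lies in $\{z_2<0\}$ except at its endpoints. Let $n_R$ be the number of good $k$ with $I_k\subset(0,R)$. We prove that
$$\operatorname{Var}(\Theta\circ\gamma)\ge\delta n_R-\operatorname*{osc}_{[0,R]}\Theta.\tag{13}$$

The image of $\gamma$ contains a simple arc $\Gamma$ with the same endpoints. Together with $[0,R]$, this arc bounds a Jordan domain $U$ in the lower half-plane.

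Fix $s\in\mathbb R$. Let $k_1<\dots<k_{r(s)}$ be the indices counted by $n_R$ for which
$$\Theta(x_k)+\delta<s<\Theta(x_k)+2\delta.$$
For odd $j$, take the component of $O_1(x_{k_j})$ containing $x_{k_j}$. For even $j$, take the component of $O_2(y_{k_j})$ containing $y_{k_j}$.

By Step 2, this component contains a path from its base point to a point of the open lower half-plane outside $\overline U$. The last visit of the path to the axis lies in $I_{k_j}$. After that visit the path enters $U$, and it must later hit $\Gamma$. Keep the portion from the last visit to the axis to the first subsequent hit $\zeta_j\in\Gamma$.

By (12), $\Theta-s$ is negative on the odd paths and positive on the even paths. Consecutive paths are therefore disjoint. By the Jordan curve theorem, $\zeta_j$ precedes $\zeta_{j+1}$ along $\Gamma$. Since $\Theta-s$ changes sign between these points, it has at least $r(s)-1$ zeros on $\Gamma$.

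Banach's indicatrix formula now gives
$$\operatorname{Var}(\Theta\circ\gamma)=\int_{\mathbb R}\#\{t:\Theta(\gamma(t))=s\}\,ds\ge\int_{\mathbb R}(r(s)-1)^+\,ds.$$
Finally, $\int r(s)\,ds=\delta n_R$, and $\{s:r(s)\ge1\}\subset \Theta([0,R])$. This proves (13).

**Step 4: conclusion.** Let $\varepsilon>0$. By (10) and dominated convergence, there are $t>0$ and $n\geq t$ with
$$\mathbb E\,d_n(0,te_1)\le\varepsilon t.$$
For $R=Jt$, with $J\in\mathbb N$, concatenate $d_n$-minimizers between the points $(jt,-n-1)$, $0\le j\le J$. They stay in $\{z_2\le-1\}$. Join the two ends vertically to the axis.

The resulting curve is admissible in Step 3. By stationarity, the expected variation of $\Theta$ along it is at most $\varepsilon R+2(n+1)\operatorname{Lip}\Theta$. Moreover,
$$\mathbb En_R=\frac{p_0R}{2L}+O(1),\qquad \mathbb E\operatorname*{osc}_{[0,R]}\Theta=o(R),$$
the latter by sublinearity and bounded convergence. Taking expectations in (13) and letting $J\to\infty$ gives
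$$\varepsilon\ge\frac{\delta p_0}{2L}.$$
Since $\varepsilon$ is arbitrary, this is a contradiction.

Thus $\Theta$ is constant on the axis. By stationarity and continuity, it is constant on every line perpendicular to $P-Q_0$. Repeat the argument with a second interior point $Q_0'$ such that $P-Q_0'$ is not parallel to $P-Q_0$. It follows that $\Theta$ is constant on $\mathbb R^2$. ∎

### Existence

We use the weak-limit construction of [DH, CS]. We then apply the Yamada–Watanabe device of comparing two conditionally independent copies.

The functions
$$b_\rho(x,\omega)=P\cdot x+u_\rho(x,\omega)-u_\rho(0,\omega)$$
take values in the compact metrizable space $X$ of $(K+|P|)$-Lipschitz functions vanishing at zero. Translations act on $X$ by $\theta_zB=B(\cdot+z)-B(z)$.

By compactness of Young measures, there are $\rho_k\to0$ and a measurable family $(\nu_\omega)$ of probability measures on $X$ such that
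$$\mathbb E\,\Phi(\omega,b_{\rho_k}(\cdot,\omega))\longrightarrow\mathbb E\int_X\Phi(\omega,B)\,\nu_\omega(dB)\tag{14}$$
for every bounded $\Phi$ that is measurable in $\omega$ and continuous in $B$. This family has three properties.

* **It is supported on solutions.** Apply (14) to the distance from $B$ to $\{b_{\rho_j}(\cdot,\omega):j\ge l\}$, for each $l$. This shows that $\nu_\omega$ is a.s. supported on limit points of the sequence. These solve (4), because $-\rho u_\rho\to c$ locally uniformly by Theorem A(3).
* **It is covariant.** The identity $\theta_zb_\rho(\cdot,\omega)=b_\rho(\cdot,\tau_z\omega)$ passes to the limit. Thus $(\theta_z)_*\nu_\omega=\nu_{\tau_z\omega}$ a.s. for each $z$.
* **It has mean $P\cdot x$.** Since $u_\rho$ is bounded and stationary, $\mathbb E\,b_\rho(x)=P\cdot x$. Hence $\mathbb E\int B(x)\,\nu_\omega(dB)=P\cdot x$.

Equip $\Omega\times X\times X$ with the invariant measure
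$$\mathbb P(d\omega)\,\nu_\omega(dB_1)\,\nu_\omega(dB_2).$$
This is an extension of $\Omega$ on which $B_1$ and $B_2$ are cocycle solutions.

Apply the ergodic theorem to the bounded stationary fields $DB_i$. It gives random vectors $\xi_i$ such that $B_i(tx)/t\to\xi_i\cdot x$ locally uniformly a.s. By the third property, $\mathbb E\xi_i=P$. By (M1), $\xi_i\in Z$ a.s. Since $P$ is extreme, $\xi_i=P$ a.s.

Proposition 3 now gives $B_1=B_2$ a.s. Hence $\nu_\omega$ is a Dirac mass $\delta_{B(\cdot,\omega)}$ for almost every $\omega$. The function $B$ is measurable on $\Omega$, and the three properties show that it is a corrector. Uniqueness is Proposition 3 applied on $\Omega$ itself. ∎

## 6. Proof of Theorem E

**The plane.** Choose unit vectors $n_k\in\mathbb R^2$, $k\ge1$, that are dense in the circle and linearly independent over $\mathbb Q$. This can be done inductively, since each step excludes only countably many vectors.

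Give $\Omega=\prod_{k\ge1}(\mathbb R/2^k\mathbb Z)$ its Haar measure, and let
$$(\tau_x\omega)_k=\omega_k+n_k\cdot x.$$
No nontrivial character is invariant, so the action is ergodic. Define
$$V(x,\omega)=\inf_{k\ge1}\Big\{\frac1k+\operatorname{dist}(\omega_k+n_k\cdot x,\,2^k\mathbb Z)\Big\},\qquad H=|p|^2-V.$$
Then $V$ is stationary and $1$-Lipschitz, and $0\le V\le2$.

By Borel–Cantelli, a.s. $\operatorname{dist}(\omega_k,2^k\mathbb Z)\ge k$ for all large $k$. The infimum is then attained at every $x$, so $V>0$ everywhere.

The linear subsolution gives $\overline H(P)\le|P|^2$. Conversely, let a cocycle $u$ of slope $P$ satisfy $|Du|^2\le a+V$. For each $k$ there is a line perpendicular to $n_k$ on which $V\le1/k$. By continuity of $V$, the restriction of $u$ to this line is $\sqrt{a+1/k}$-Lipschitz. Therefore
$$|P\cdot n_k^\perp|^2\le a+1/k.$$
Every tail of $(n_k)$ is dense, so $a\ge|P|^2$. Thus $\overline H(P)=|P|^2$, and Theorem C gives a corrector $B_P$ for every $P\ne0$.

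The function $u=P\cdot x$ satisfies $H(x,Du)<\overline H(P)$ everywhere. If $\mathcal A_P$ were nonempty, the extension (5) of $u$ from $\mathcal A_P$ would be a solution. It would lie above $u$ and agree with $u$ on $\mathcal A_P$. Using $u$ as a test function from below at such a point would give $H(x,P)\ge\overline H(P)$, a contradiction. Hence $\mathcal A_P=\emptyset$.

**Higher dimensions.** Take the product with the translation action of $\mathbb R^{N-2}$ on the torus $\mathbb T^{N-2}$, with coordinates $\zeta_3,\dots,\zeta_N$. The product action of $\mathbb R^N$ is ergodic. Let
$$H=|p|^2-V(x_1,x_2,\omega)-\sum_{i=3}^N\sin^2\pi(x_i+\zeta_i),\qquad P=(P',0),\quad 0\ne P'\in\mathbb R^2.$$
The function $-|\cos\pi t|/\pi$ is a periodic viscosity solution of $|w'|^2=\sin^2\pi t$. Hence
$$B_{P'}(x_1,x_2)-\frac1\pi\sum_{i=3}^N|\cos\pi(x_i+\zeta_i)|$$
is a corrector at level $|P|^2$. By Theorem A, $\overline H(P)=|P|^2$. As before, $P\cdot x$ is everywhere strict, so $\mathcal A_P=\emptyset$.

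Finally, for $|t_i|\le1$ the cocycles
$$P\cdot x+\sum_{i=3}^Nt_i\int_0^{x_i}|\sin\pi(s+\zeta_i)|\,ds$$
are subsolutions. Their slopes fill an $(N-2)$-dimensional cube centered at $P$, which therefore lies in $Z_P$. ∎
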